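\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{\textbf{H\"older continuity for porous medium flows\\ with fractional pressure and memory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative solutions in $\ren$ of
$$
\partial_t^\alpha u=\nabla\cdot\big(u\,\nabla(-\Delta)^{-s}u^{m-1}\big)+f,
$$
where $\partial_t^\alpha$ is the Caputo derivative of order $0<\alpha\le1$. For $m=2$ and $\alpha<1$, Allen, Caffarelli and Vasseur obtained H\"older continuous solutions when $s<1/2$. For larger $s$ the proofs known for $\alpha=1$ need a moving frame, which is incompatible with the memory. We prove existence and H\"older regularity for all $0<s<1$, with a spatial exponent and constant independent of $\alpha$. The proof also covers the sublinear pressures $1+(2s-1)_+/N<m<2$, for which the regularity appears to be new even when $\alpha=1$. The main tool is a H\"older seminorm that decreases along the flow.
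\end{abstract}

\section{Introduction}\label{sec.intro}

The subject of this paper is the continuity of solutions of a porous medium equation that is nonlocal in both variables. The pressure is a Riesz potential, and the flux depends on the past of the flow.

The model arises as follows. A density $u\ge0$ with flux $\mathbf j$ obeys $u_t+\nabla\cdot\mathbf j=0$, and Darcy's law gives $\mathbf j=-u\nabla P$, where $P$ is the pressure. For media that are altered by the passing fluid, Caputo \cite{Cap} proposed to insert a fractional time derivative in this law. Put $g(t)=t^{\alpha-1}/\Gamma(\alpha)$. The choice $\mathbf j=-\partial_t\big(g*(u\nabla P)\big)$ leads to
$$
u=u_0+g*\nabla\cdot(u\nabla P),
$$
which is the integrated form of $\partial_t^\alpha u=\nabla\cdot(u\nabla P)$. With a long-range pressure law and a source we arrive at
\begin{equation}\label{eq}
\partial_t^\alpha u=\nabla\cdot(u\nabla P)+f,\qquad P=(-\Delta)^{-s}u^{m-1},\qquad u(\cdot,0)=u_0,
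\end{equation}
posed in $Q_T=\ren\times(0,T)$, $N\ge1$.

The case $\alpha=1$, $m=2$ was introduced by Caffarelli and V\'azquez \cite{CV1}. H\"older regularity was proved by Caffarelli, Soria and V\'azquez \cite{CSV} for $s\ne1/2$, and in \cite{CV2} for $s=1/2$. An anisotropic version is studied in \cite{CGPS}. Nonlinear pressures were considered by Biler, Imbert and Karch \cite{BIK}, see also \cite{DD}. For these, Imbert, Tarhini and Vigneron \cite{ITV} proved regularity when $m\ge2$.

For equations with memory, De Giorgi's method was developed by Zacher \cite{Z} and by Allen, Caffarelli and Vasseur \cite{ACV1}. See \cite{GPV} for recent work on the case of a local pressure, and \cite{DNA} for weak solutions and propagation with a nonlocal one. The result closest to ours is \cite{ACV2}, where H\"older continuous solutions of \eqref{eq} are constructed for $m=2$, $0<\alpha<1$ and $0<s<1/2$. To our knowledge, regularity in the range $1/2\le s<1$ has remained open.

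The obstacle is the following. The diffusion in \eqref{eq} has order $2-2s$, while distant mass produces a drift, which has order one. For $s\ge1/2$ this drift is not a lower order term. It is nearly constant in space, and in \cite{CSV,CV2,ITV} it is removed by a change of variables $x\mapsto x-X(t)$, as in \cite{CVas}. The Caputo derivative compares $u(x,t)$ with all earlier values at the same point $x$, so such a change destroys the form of the equation.

\medskip
\noindent{\bf Mathematical results.} Throughout we assume that
\begin{equation}\label{range}
0<\alpha\le1,\qquad 0<s<1,\qquad 1+\frac{(2s-1)_+}{N}<m\le2 .
\end{equation}
The value $m=2$ is always admitted. The lower bound on $m$ makes the far field of $\nabla P$ converge for densities of finite mass. We prove the following.

a) Every bounded weak energy solution is H\"older continuous for $t>0$. The spatial exponent and constant depend neither on $\alpha$ nor on the mass.

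b) When $f=0$, an explicit H\"older seminorm of the solution never exceeds its initial value.

c) Weak energy solutions exist for all nonnegative, bounded and integrable data.

\medskip
We take three ideas from \cite{CSV}. A localized entropy turns the nonlocal flux into a positive bilinear form plus a transport term. The degeneracy is handled by a one-sided alternative: either a set of low values pulls the top down, or the solution is pulled up from zero. Finally, the far field only moves the localization. Our contribution is to make this argument at a single instant of time, on the ball where a suitable H\"older seminorm is attained. Moving that ball costs nothing to first order, so no change of variables is needed. Since the seminorm is convex, the resulting inequality passes through the Caputo derivative. The device of examining the place where a modulus of continuity is saturated comes from the theory of the critical quasi-geostrophic equation \cite{KNV,CTV}, as does the propagation of H\"older norms through local averages \cite{KN}.

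Sections \ref{sec.prelim} and \ref{sec.bf} contain the definitions and two tools. Results a) and b) form Theorem \ref{main}, whose proof occupies Sections \ref{sec.holder} to \ref{sec.end}. Result c) is proved in Section \ref{sec.ex}. We do not address uniqueness.

\medskip
\noindent{\bf Notations.} We write $\gamma=2-2s$, $q=m-1\in(0,1]$, $w=u^q$ and $\jb x=(1+|x|^2)^{1/2}$. We localize with the weight
$$
\phi(x)=c_N\jb x^{-A},\quad A=200(N+1),\quad \int\phi=1,\qquad
\phi_{x_0,r}(x)=r^{-N}\phi\Big(\frac{x-x_0}{r}\Big).
$$
For $p\ge2$ and a level $k\ge0$ we put
$$
F_k(a)=|a-k|^p,\qquad G_k(a)=aF_k'(a)-F_k(a)\qquad (a\ge0),
$$
so that $G_k'(a)=aF_k''(a)\ge0$. The index $k$ is dropped when it is fixed. Mollification in space is written $u_\ve=\rho_\ve*u$, where $\rho$ is a standard mollifier supported in $B_1$.

\section{Preliminaries. Weak energy solutions}\label{sec.prelim}

Let $K(z)=c_{N,s}|z|^{-N-\gamma}$ be the kernel of $(-\Delta)^{1-s}$. The pressure gradient $\bv=\nabla(-\Delta)^{-s}w$ is the principal value of $\gamma^{-1}\int zK(z)w(x+z)\,dz$. This formula is also valid when $N=1$ and $s\ge1/2$. Fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$, and put
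$$
J_0(z)=\gamma^{-1}\chi(z)\,zK(z),\qquad J_1(z)=\gamma^{-1}(1-\chi(z))\,zK(z).
$$
Then $\bv=\bv_0+\bv_1$, where
\begin{equation}\label{v}
\bv_0(x)=\int J_0(z)\big(w(x+z)-w(x)\big)\,dz,\qquad \bv_1(x)=\int J_1(z)\,w(x+z)\,dz,
\end{equation}
and $\nabla\cdot\bv=-(-\Delta)^{1-s}w$. We measure the local $H^{1-s}$ energy by
$$
D_w(x)^2=\int_{B_1}K(z)\,|w(x+z)-w(x)|^2\,dz .
$$
The Cauchy--Schwarz inequality gives $|\bv_0|\le CD_w$. By \eqref{range} we have $J_1\in L^{1/(1-q)}$, so that $|\bv_1|\le C\|u\|_1^q$. Moreover, $|\nabla\bv_1|\le C\|w\|_\infty$.

\medskip
\noindent{\bf Definition.} {\sl Let $0\le u_0\in L^1\cap L^\infty$ and $f\in L^\infty(Q_T)$. A nonnegative function $u\in L^\infty(0,T;L^1\cap L^\infty)$ is a weak energy solution of \eqref{eq} if
\begin{equation}\label{energy}
\sup_{x_0\in\ren,\ t<T}\ \int_0^t g(t-\tau)\int_{B_1(x_0)}D_w^2\,dx\,d\tau<\infty,
\end{equation}
and if for every $\zeta\in C_c^\infty(\ren)$ and a.e.\ $t$
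\begin{equation}\label{weak}
\int(u(t)-u_0)\,\zeta\,dx=\int_0^tg(t-\tau)\int\big(f\zeta-u\,\bv\cdot\nabla\zeta\big)\,dx\,d\tau .
\end{equation}}

Condition \eqref{energy} is the bound supplied by the entropy inequality, see Section \ref{sec.ex}. It implies
\begin{equation}\label{energy2}
\int_0^T\!\!\int\phi\,D_w^2\,dx\,dt<\infty .
\end{equation}

\noindent{\bf Scaling.} If $u$ is a weak energy solution in $Q_T$ and $\ell^\gamma=M^qT^\alpha$, then $M^{-1}u(\ell x,Tt)$ is a weak energy solution in $Q_1$, with source $T^\alpha M^{-1}f(\ell x,Tt)$.

\section{Bilinear forms and memory kernels}\label{sec.bf}

The bilinear form of $(-\Delta)^{1-s}$ is
$$
\cB(\psi,w)=\frac12\iint K(x-y)\,(\psi(x)-\psi(y))\,(w(x)-w(y))\,dx\,dy .
$$
The first lemma justifies the use of $\phi F'(u)$ as a test function. It rests on a commutator estimate of the type introduced in \cite{CET}.

\begin{lem}\label{lem.comm}
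Let $u\in L^1(\ren)$, $0\le u\le1$, and $\mathcal E=\int\phi D_w^2<\infty$. Suppose that $(x_\ve,r_\ve,k_\ve)\to(x_0,r,k)$ within a compact subset of $\ren\times(0,\infty)\times[0,1]$ as $\ve\to0$. Then
\begin{align*}
I_\ve&:=\int\phi_{x_\ve,r_\ve}F'_{k_\ve}(u_\ve)\,\nabla\cdot(u\bv)_\ve\,dx\\
&\longrightarrow\ -\cB\big(\phi_{x_0,r}G_k(u),w\big)-\int F_k(u)\,\nabla\phi_{x_0,r}\cdot\bv\,dx .
\end{align*}
Moreover $|I_\ve|\le C(1+\mathcal E)$ for $\ve\le1$, where $C$ depends only on $N,s,m,p$, the compact set and a bound for $\|u\|_1$.
\end{lem}

\noindent{\sl Proof.} Write $\varphi=\phi_{x_\ve,r_\ve}$, $F=F_{k_\ve}$, $G=G_{k_\ve}$, and note that $\varphi+|\nabla\varphi|\le C\phi$. We have $(u\bv)_\ve=u_\ve\bv_\ve+\mathbf e_\ve$, with
$$
\mathbf e_\ve(x)=\int\rho_\ve(z)\,u(x-z)\big(\bv(x-z)-\bv_\ve(x)\big)\,dz .
$$
Since $F'(u_\ve)\nabla\cdot(u_\ve\bv_\ve)=\nabla\cdot(F(u_\ve)\bv_\ve)+G(u_\ve)\nabla\cdot\bv_\ve$, we get
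\begin{equation}\label{Ie}
I_\ve=-\cB(\varphi G(u_\ve),w_\ve)-\int F(u_\ve)\nabla\varphi\cdot\bv_\ve-\int\nabla\big(\varphi F'(u_\ve)\big)\cdot\mathbf e_\ve .
\end{equation}
Cover $\ren$ by unit balls $B$ with bounded overlap, and put $d_B^2=1+\int_{10B}D_w^2$. Then $\sum_B d_B^2\,\sup_B\phi\le C(1+\mathcal E)$. Since $u$ is a Lipschitz function of $w$, both have norm at most $Cd_B$ in $H^{1-s}(5B)$. The symbol of $w\mapsto\bv_0$ is the convolution of $i\xi|\xi|^{-2s}$ with a Schwartz function, so it is $O(\jb\xi^{1-2s})$. Hence $\|\bv\|_{H^s(2B)}\le Cd_B$. It follows that
$$
\|\mathbf e_\ve\|_{L^2(B)}\le C\ve^sd_B,\qquad \ve^s\|\nabla u_\ve\|_{L^2(B)}\le Cd_B,\qquad \ve^s\|\nabla u_\ve\|_{L^2(B)}\to0 .
$$
Summing over the balls, we see that all terms of \eqref{Ie} are bounded by $C(1+\mathcal E)$, that the third tends to zero, and that the second has the stated limit.

In the first term, the part $|x-y|\ge1$ converges by dominated convergence. For the rest we work in $L^2$ of the measure $\phi(x)K(x-y)\,dx\,dy$ on $\{|x-y|<1\}$. There $w_\ve(x)-w_\ve(y)$ converges strongly. The increments of $\varphi G(u_\ve)$, divided by $\phi(x)$, are bounded in this space and converge a.e., so they converge weakly. \qed

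Next we turn to the time variable. For $\la>0$ let
$$
e_\la(t)=\sum_{j\ge0}\frac{(-\la t^\alpha)^j}{\Gamma(1+j\alpha)},\qquad h_\la=-e_\la' .
$$
The function $e_\la$ solves $e_\la+\la\,g*e_\la=1$, and it is positive and decreasing \cite{Pol}. Since $\Gamma(1+\alpha)\le1$, these facts give
\begin{equation}\label{relax}
e_\la(t)\le(\la t^\alpha)^{-1}.
\end{equation}
Thus $h_\la$ is a probability density on $(0,\infty)$, with Laplace transform $\la/(\la+z^\alpha)$. It is a dilation of $h_1$, and an approximate identity as $\la\to\infty$. The next lemma is a form of the convexity inequality for $\partial_t^\alpha$. We prove it by the regularization of kernels used in \cite{Z}.

\begin{lem}\label{lem.time}
Let $U=U(0)+g*H$, with $U(0)\in L^1(\phi\,dx)$ and $H\in L^1(0,T;L^1(\phi\,dx))$. Let $S(t)$ be bounded and measurable, and let $\zeta(x,t)$ be measurable with $|\zeta|\le C\phi$. Suppose that for a.e.\ $t$
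$$
S(t)-S(\tau)\le\int\zeta(t)\,(U(t)-U(\tau))\,dx\qquad\mbox{for $\tau=0$ and a.e.\ $\tau<t$.}
$$
Then for every $\la>0$ we have, a.e.\ in $(0,T)$,
\begin{equation}\label{conv}
S\le e_\la\,S(0)+h_\la*\Big(S+\frac1\la\int\zeta H\,dx\Big).
\end{equation}
\end{lem}

\noindent{\sl Proof.} The Laplace transform shows that
$$
n(g-h_n*g)=h_n,\qquad n(h_\la-h_\la*h_n)=\la(h_n-h_n*h_\la).
$$
Put $\Sigma=S-S(0)$. Average the hypothesis in $\tau$ against the probability measure $h_n(t-\tau)\,d\tau+e_n(t)\delta_0$ on $[0,t]$. By the first identity,
$$
n(\Sigma-h_n*\Sigma)\le\int\zeta\,(h_n*H)\,dx .
$$
Convolve with $h_\la$ and use the second identity to get
$$
\la\,h_n*(\Sigma-h_\la*\Sigma)\le h_\la*\int\zeta\,(h_n*H)\,dx .
$$
Letting $n\to\infty$ in $L^1(0,T)$ gives \eqref{conv}, because $h_\la*1=1-e_\la$. \qed

\section{H\"older regularity. The theorem and the basic lemmas}\label{sec.holder}

We measure the oscillation of $u$ near $x_0$ at scale $r$ by
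$$
\omega(u;x_0,r)=\min_{k}\Big(\int\phi_{x_0,r}\,|u-k|^p\,dx\Big)^{1/p},
$$
and we put
$$
[u]_*=\sup_{x_0\in\ren,\ r>0}r^{-1/p}\,\omega(u;x_0,r).
$$
Campanato's theorem \cite{Cam} states that, for $0<\mu<1$, a function whose mean oscillation on every ball of radius $r$ is at most $Lr^\mu$ has $C^\mu$ seminorm at most $C(N,\mu)L$. Together with $\int|x|\phi<\infty$, it shows that $[\,\cdot\,]_*$ is equivalent to the $C^{1/p}$ seminorm.

\begin{thm}\label{main}
Assume \eqref{range}. There are $p\ge2$ and $C$, depending only on $N,s,m$, such that the following holds with $\mu=\gamma/(1+\gamma p)$. Let $u$ be a weak energy solution of \eqref{eq}, and let $M>0$ be an upper bound for $u$, $u_0$ and $T^\alpha|f|$. After modification on a null set:

\noindent{\rm(i)} For all $x,y\in\ren$ and $0<t<T$,
\begin{equation}\label{holder}
|u(x,t)-u(y,t)|\le CM\left(\frac{|x-y|}{(M^{m-1}t^\alpha)^{1/\gamma}}\right)^{\mu}.
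\end{equation}

\noindent{\rm(ii)} For every $t_0>0$, $u$ is H\"older continuous in time with exponent $\alpha\mu/(N+4)$, uniformly in $\ren\times[t_0,T)$.

\noindent{\rm(iii)} If $f=0$, then $[u(t)]_*\le[u_0]_*$ for $0<t<T$.
\end{thm}

\noindent{\bf Strategy.} We look at a pair $(x_0,r)$ where the supremum defining $[u(t)]_*$ is attained, and we show that the right-hand side of the equation reduces $\omega(u;x_0,r)$. Each optimized parameter has a role. The choice of $k$ balances the parts of $u$ above and below that level. The choice of $r$ prevents these parts from lying far from each other. The choice of $x_0$ allows us to subtract any constant vector from $\bv$.

After translation and scaling, we are led to study a single function $u(x)\ge0$ in $L^1\cap L^\infty$, with $\int\phi D_w^2<\infty$, and a level $k\ge0$ such that
\begin{equation}\label{norm}
\int\phi\,F(u)=1,\qquad\int\phi\,F'(u)=0,\qquad\int_{|x|\ge1}\phi\,F(u)\le\frac1{100}.
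\end{equation}
The first two conditions force $k>0$. In view of Lemma \ref{lem.comm}, the quantity to be bounded below is
$$
\cI=\cB(\phi\,G(u),w)+\int F(u)\,\nabla\phi\cdot\big(\bv-\bv_1(0)\big)\,dx .
$$

In double integrals we always write $a=u(x)$ and $b=u(y)$. We define
$$
\Pi(a,b)=G(a)(a^q-b^q),\qquad R(a,b)=\int_a^b\big(G(\sigma)-G(a)\big)\,d(\sigma^q)\ge0,
$$
and we let $\cN=\{(x,y):\ |x-y|<(\jb x+\jb y)/2\}$ be the close-range region. The dissipation is
$$
\cD=\iint_{\cN}K(x-y)\,\phi(x)\,R(a,b)+\iint_{\cN^c}K(x-y)\,\phi(x)\,\Pi(a,b)_+ .
$$
The errors will be measured by
$$
Y=\int\phi\,W(u)\,\jb x^{-\gamma}dx,\qquad W(a)=\max\{a,k\}^qF(a).
$$
Since $W(a)\ge|a-k|^{p+q}$, H\"older's inequality on $B_1$ and \eqref{norm} give
\begin{equation}\label{Ylow}
1/4\le Y<\infty .
\end{equation}

The first lemma says that the cost of localization does not grow with $p$.

\begin{lem}\label{lem.A}
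Under \eqref{norm}, for all sufficiently large $p$ we have $\cI\ge\frac12\cD-CY$, with $C=C(N,s,m)$.
\end{lem}

The second says that the dissipation does grow, even in the presence of vacuum.

\begin{lem}\label{lem.B}
Given $\Lambda>0$, there is $p_0(\Lambda,N,s,m)$ such that \eqref{norm} implies $\cD\ge\Lambda Y$ for $p\ge p_0$.
\end{lem}

The two lemmas and \eqref{Ylow} allow us to fix $p=p(N,s,m)$, with $\gamma p\ge1$, so that
\begin{equation}\label{key}
\cI\ge1/4\qquad\mbox{whenever \eqref{norm} holds.}
\end{equation}
In the next two sections the constants $c,C>0$ depend only on $N,s,m$, and never on $p$ or $k$. The meaning of ``large $p$'' depends on the same parameters, and includes $A/(p-1)\le\gamma/4$.

\section{The local energy inequality. Proof of Lemma \ref{lem.A}}\label{sec.A}

We will use the elementary relations
\begin{equation}\label{G}
\begin{array}{ll}
\frac12aF'(a)\le G(a)=pk(a-k)^{p-1}+(p-1)F(a)\le aF'(a),& a\ge k,\\[4pt]
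-G(a)=a|F'(a)|+F(a)\le k|F'(a)|,& a\le k .
\end{array}
\end{equation}
They show that the primitives
$$
\Psi(a)=\int_k^aG(\sigma)\,d(\sigma^q),\qquad\Xi(a)=\int_k^aF(\sigma)\,d(\sigma^q)
$$
satisfy $0\le\Psi\le2W$ and $|\Xi|\le W$. By symmetry,
$$
\cB(\phi G(u),w)=\lim_{\delta\to0}\iint_{|x-y|>\delta}K(x-y)\,\phi(x)\,\Pi(a,b).
$$
Singular integrals are handled below with this truncation, and all bounds are uniform in $\delta$.

\medskip
\noindent{\bf \ref{sec.A}.1. The close-range part of $\cB$.} We use the identity behind the C\'ordoba--C\'ordoba inequality \cite{CC},
\begin{equation}\label{CC}
\Pi(a,b)=R(a,b)+\Psi(a)-\Psi(b).
\end{equation}
The term $R$ gives the first integral in $\cD$. Since $\cN$ is symmetric, the other two terms give
$$
\int\Psi(u(x))\int_{\{y:\,(x,y)\in\cN\}}K(x-y)\,(\phi(x)-\phi(y))\,dy\,dx .
$$
On $\cN$ we have $1/3\le\jb y/\jb x\le3$. On the ball $|y-x|<\jb x/2$ we use Taylor's formula, whose linear term cancels, and the bound $|D^2\phi|\le C\phi\jb x^{-2}$. Outside that ball $K$ has integral at most $C\jb x^{-\gamma}$. So the inner integral is $O(\phi(x)\jb x^{-\gamma})$, and the whole expression is bounded in absolute value by $CY$.

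\medskip
\noindent{\bf \ref{sec.A}.2. The far part of $\cB$.} We must bound the negative part of $\Pi$. It is nonzero only if $k<a<b$ or $b<a<k$. Put $d=|a-k|$ and $d'=|b-k|$. In both cases $|a^q-b^q|\le a^{q-1}(d'-d)$, and in the second we also have $|a^q-b^q|\le a^q$. By \eqref{G} and Young's inequality, for every $\ell\ge1$,
$$
-\Pi\le a^q\big[p\,d^{p-1}(d'-d)+d^p\big]\le a^q\big[\ell^{1-p}(d')^p+(p-1)(\ell-1)d^p\big].
$$
In both cases $a\le\max\{b,k\}$. Hence, for all $a,b\ge0$,
$$
(-\Pi)_+\le\ell^{1-p}W(b)+(p-1)(\ell-1)W(a).
$$
Take $\ell=\varrho^{A/(p-1)}$ with $\varrho=\max\{1,\jb y/\jb x\}$. Then
$$
\phi(x)\,\ell^{1-p}\le\phi(y),\qquad(p-1)(\ell-1)\le A\,\ell\log\varrho\le C\varrho^{\gamma/2}.
$$
On $\cN^c$ we have $K(x-y)\le C(\jb x+\jb y)^{-N-\gamma}$. We integrate the term with $W(b)$ first in $x$, and the term with $W(a)$ first in $y$. This gives $\iint_{\cN^c}K\phi\,(-\Pi)_+\le CY$, and therefore
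\begin{equation}\label{Bbound}
\cB(\phi G(u),w)\ge\cD-CY .
\end{equation}
In particular $\cD$ is finite.

\medskip
\noindent{\bf \ref{sec.A}.3. The far part of the transport.} The function $y\mapsto J_1(y-x)-J_1(y)$ is integrable with integral zero. Since $|w-k^q|\le|u-k|^q$, we obtain
$$
|\bv_1(x)-\bv_1(0)|\le\int|J_1(y-x)-J_1(y)|\,|u(y)-k|^q\,dy .
$$
By \eqref{norm} and H\"older's inequality, $\int_{B_1(y)}|u-k|^q\le C\jb y^{A/p}\le C\jb y^{\gamma/4}$. For $|y|\le2\jb x$ we estimate the two kernels separately by $|J_1(z)|\le C\jb z^{1-N-\gamma/2}$. This part is at most $C\jb x^{1-\gamma/4}$. For $|y|>2\jb x$ their difference is at most $C|x|\jb y^{-N-\gamma}$, and this part is at most $C|x|$. As $|\nabla\phi|\le A\phi/\jb x$, we conclude from \eqref{Ylow} that
\begin{equation}\label{T1}
\Big|\int F(u)\,\nabla\phi\cdot(\bv_1-\bv_1(0))\Big|\le C\int\phi F(u)\le CY .
\end{equation}

\noindent{\bf \ref{sec.A}.4. The close-range part of the transport.} It remains to estimate
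$$
\mathcal T=\iint\nabla\phi(x)\cdot J_0(y-x)\,F(a)\,(b^q-a^q).
$$
Write $F(a)(b^q-a^q)=\Xi(b)-\Xi(a)-Q(a,b)$. Since $J_0$ is odd, the terms with $\Xi$ contribute
$$
\int\Xi(u(y))\int\big(\nabla\phi(x)-\nabla\phi(y)\big)\cdot J_0(y-x)\,dx\,dy,
$$
which is bounded by $C\int\phi\,W(u)\jb y^{-2}\le CY$.

We absorb the term with $Q$ into the dissipation. For $|x-y|<1$ we have
$$
|\nabla\phi(x)||J_0(y-x)|\le\theta\,\phi(x)K(x-y),\qquad\theta=\frac{A|x-y|}{\gamma\jb x}\le\frac{p-1}4 .
$$
We claim that
\begin{equation}\label{Q}
\theta\,|Q(a,b)|\le\tfrac12R(a,b)+8\theta^2\big(W(a)+W(b)\big).
\end{equation}
If $I$ is the interval between $a$ and $b$, integration by parts gives
$$
|Q|\le\int_I|F'(\sigma)|\,|b^q-\sigma^q|\,d\sigma,\qquad R=\int_IG'(\sigma)\,|b^q-\sigma^q|\,d\sigma .
$$
Moreover $(p-1)\sigma|F'(\sigma)|=|\sigma-k|\,G'(\sigma)$. Thus $\theta|F'|\le G'/2$ for $\sigma\ge\sigma_0:=2\theta k/(p-1)$, and this part of $I$ accounts for $R/2$.

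The rest of $I$ is nonempty only if $a_*=\min\{a,b\}<\sigma_0$. On it $|b^q-\sigma^q|\le\max\{b,k\}^q$, and
$$
\int_{a_*}^{\sigma_0}|F'|\le p\,\frac{\sigma_0-a_*}{k-a_*}\,F(a_*)\le\frac{p\,\sigma_0}{k}F(a_*)\le4\theta F(a_*).
$$
Finally, $F(a_*)\max\{b,k\}^q$ is at most $2W(a_*)$ if $b\le2k$, and at most $W(b)$ if $b>2k$. This proves \eqref{Q}.

The set $\{|x-y|<1\}$ lies in $\cN$, and $|z|^2K(z)$ is integrable on $B_1$. Hence \eqref{Q} gives $|\mathcal T|\le\frac12\cD+CY$. Together with \eqref{Bbound} and \eqref{T1}, this proves the lemma. \qed

\section{Pulling down and pulling up. Proof of Lemma \ref{lem.B}}\label{sec.B}

By \eqref{CC} we have $R\ge\Pi-2W(a)$, and therefore
\begin{equation}\label{Dlow}
\cD\ge\iint K(x-y)\,\phi(x)\,\big(\Pi(a,b)-2W(a)\big)_+ .
\end{equation}
The second condition in \eqref{norm} and the sign of $u$ give
\begin{equation}\label{balance}
\int\phi\,(u-k)_+^{p-1}=\int\phi\,(k-u)_+^{p-1}\le k^{p-1}.
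\end{equation}

\noindent{\bf \ref{sec.B}.1. Tall peaks.} Fix $x$ and put $\ell=\jb x^{A/(p-1)}$. By \eqref{balance} and Chebyshev's inequality, the set $\{y\in B_{\jb x}:u(y)>3k\ell\}$ has measure at most $C2^{-p}$. So for large $p$ we have $b\le3k\ell$ on half of the ball $B_{\jb x}$, and on that ball $K(x-y)\ge c\jb x^{-N-\gamma}$.

Suppose that $a\ge6k\ell$. For these $y$ we have $a^q-b^q\ge ca^q$, while $G(a)\ge(p-1)F(a)$. Hence $\Pi-2W(a)\ge cp\,W(a)$, and the integral in $y$ in \eqref{Dlow} is at least $cp\,\phi(x)W(a)\jb x^{-\gamma}$. If instead $a<6k\ell$, then $W(a)\jb x^{-\gamma}\le6k^qF(a)$. Integrating in $x$, we find
\begin{equation}\label{tall}
Y\le6k^q+\frac Cp\,\cD .
\end{equation}

It remains to show that $\cD+CY$ is much larger than $k^q$. Put $\epsilon=p^{-1/2}$ and $L=\{y\in B_2:u(y)<k/2\}$. There are three cases.

\medskip
\noindent{\bf \ref{sec.B}.2. Low values pull the top down.} Suppose that $|L|>\epsilon$. By \eqref{norm}, $c\epsilon(k/2)^p\le1$, so $k\le3$ for large $p$. Put $\psi=k(u-k)_+^{p-1}+(u-k)_+^p$. If $x\in B_1$, $a>k$ and $y\in L$, then $a^q-b^q\ge ca^q$, and \eqref{G} gives
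$$
\Pi-2W(a)\ge cp\,k^q\,\psi(x).
$$
By \eqref{balance} and $(k-u)_+\le k$, we have $\int\phi\psi\ge\int\phi F(u)=1$. By H\"older's inequality and \eqref{norm}, the part of $\int\phi\psi$ outside $B_1$ is at most $3/10+1/100$. Thus
$$
\cD\ge c\,\epsilon\,p\,k^q=c\,p^{1/2}k^q .
$$

\noindent{\bf \ref{sec.B}.3. A small hole is filled.} Suppose that $|L|\le\epsilon$ and that
\begin{equation}\label{hole}
\int_{B_1\cap\{u\le k/4\}}\phi\,F(u)\ge\frac1{100}.
\end{equation}
Let $a\le k/4$ and $3k/8\le\sigma\le k/2$. By \eqref{G}, for large $p$,
$$
-G(\sigma)\le pk\,(5k/8)^{p-1}\le\tfrac12(3k/4)^p\le\tfrac12F(a),\qquad -G(a)\ge F(a).
$$
It follows that $R(a,b)\ge ck^qF(a)$ whenever $b\ge k/2$. Choose $r<1$ with $|B_r|=2\epsilon$. For $x\in B_1$, at least half of $B_r(x)$ lies outside $L$. The integral of $K(x-y)$ over that part is at least $cr^{-\gamma}$. By \eqref{hole},
$$
\cD\ge c\,\epsilon^{-\gamma/N}k^q=c\,p^{\gamma/(2N)}k^q .
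$$

\noindent{\bf \ref{sec.B}.4. Away from vacuum.} Suppose that \eqref{hole} fails. Put
$$
Z=\{x\in B_1:u>k/4\},\qquad Z'=\{y\in B_1:|u-k|\le2\min\{1,k\}\}.
$$
Then $\int_{Z^c}\phi F(u)\le1/50$. By \eqref{norm}, \eqref{balance} and Chebyshev's inequality, $|Z'|\ge|B_1|/2$ for large $p$.

Let $x\in Z$ and $y\in Z'$. Then $b\le12a$, so $|a^q-b^q|\ge ca^{q-1}|a-b|$. By \eqref{G}, $G(a)$ has the sign of $F'(a)$, and $|G(a)|\ge a|F'(a)|/2$. Therefore
$$
\Pi(a,b)_+\ge c\,k^q\,F'(a)(a-b).
$$
For fixed $y\in Z'$, the condition $\int\phi F'(u)=0$ and H\"older's inequality give
\begin{align*}
\int_Z\phi\,F'(u)(u-b)\,dx&=p\int_Z\phi F(u)+(b-k)\int_{Z^c}\phi F'(u)\\
&\ge p\Big(\frac{49}{50}-\frac2{\sqrt{50}}\Big)\ge\frac p2 .
\end{align*}
We restrict \eqref{Dlow} to $Z\times Z'$, where $K\ge c$, and then use $(\Pi-2W)_+\ge\Pi_+-2W$. The result is $\cD\ge cp\,k^q-CY$.

\medskip
\noindent{\bf \ref{sec.B}.5. Conclusion.} In all three cases $\cD+CY\ge\Lambda_pk^q$, where $\Lambda_p\to\infty$ as $p\to\infty$. By \eqref{tall},
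$$
Y\le6\Lambda_p^{-1}(\cD+CY)+Cp^{-1}\cD .
$$
The lemma follows, since $Y$ is finite. \qed

\section{End of the proof of the theorem}\label{sec.end}

From now on $p$ is fixed as in \eqref{key}. By scaling we may assume $M=T=1$.

\medskip
\noindent{\bf \ref{sec.end}.1. A truncated seminorm.} Fix $\xi,\eta>0$. For functions with values in $[0,1]$ we define the convex functional
\begin{equation}\label{S}
\mathcal S[u]=\max\Big\{\eta,\ \sup_{x_0\in\ren,\ r\ge\xi}\big(r^{-1/p}\omega(u;x_0,r)-\eta|x_0|\big)\Big\}.
\end{equation}
Since $\omega\le1$, the expression in parentheses can reach $\eta$ only on a fixed compact set of pairs $(x_0,r)$, and only where $\omega\ge\eta\,\xi^{1/p}$. The minimizing level $k\in[0,1]$ is unique by strict convexity. It depends continuously on $(x_0,r)$ and on $u\in L^p(\phi\,dx)$. Consequently $\omega^p$ is $C^1$ in $(x_0,r)$, and its derivatives may be computed with $k$ frozen.

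If $\mathcal S[u]=\eta$ we put $\zeta[u]=0$. Otherwise we take the lexicographically smallest maximizer $(x_0,r)$, which is a measurable choice, and put
$$
\zeta[u]=p^{-1}r^{-1/p}\,\omega^{1-p}\,\phi_{x_0,r}\,F_k'(u).
$$
In this case $\int\zeta[u]=0$ and $\int\zeta[u]\,u=r^{-1/p}\omega$. In both cases H\"older's inequality gives, for any other function $\tilde u$,
\begin{equation}\label{sub}
\mathcal S[u]-\mathcal S[\tilde u]\le\int\zeta[u]\,(u-\tilde u),\qquad\int|\zeta[u]|\le\xi^{-1/p}.
\end{equation}
Moreover $|\zeta[u]|\le C(\xi,\eta)\,\phi$.

Now let $u$ be our solution. By \eqref{weak},
\begin{equation}\label{moll}
u_\ve=(u_0)_\ve+g*H_\ve,\qquad H_\ve=\nabla\cdot(u\bv)_\ve+f_\ve .
\end{equation}
Put $S_0=\min\{\xi^{-1/p},[u_0]_*\}$. Mollification does not increase $[\,\cdot\,]_*$, so $\mathcal S[(u_0)_\ve]\le S_0+\eta$. By \eqref{sub} we may apply Lemma \ref{lem.time}, and we obtain
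\begin{equation}\label{Seps}
\mathcal S[u_\ve(t)]\le e_\la(t)(S_0+\eta)+h_\la*\Theta_\ve(t),\qquad
\Theta_\ve=\mathcal S[u_\ve]+\frac1\la\int\zeta[u_\ve]\,H_\ve .
\end{equation}

\noindent{\bf \ref{sec.end}.2. The maximizing ball.} We claim that for a.e.\ $t$
\begin{equation}\label{Theta}
\limsup_{\ve\to0}\Theta_\ve(t)\le\Theta^*:=\eta+C\la^{1/(\gamma p)}+\la^{-1}\big(\xi^{-1/p}\|f\|_\infty+C_\xi\,\eta\big).
\end{equation}
Here $C=C(N,s,m)$. The constant $C_\xi$ may also depend on $\xi$ and the mass, but not on $\eta$.

Fix $t$ with $\int\phi D_w^2<\infty$. If $\mathcal S[u_\ve]=\eta$ then $\Theta_\ve=\eta$. So we only need to consider a sequence $\ve\to0$ with $\mathcal S[u_\ve]>\eta$, along which the maximizers and levels converge to some $(x_0,r,k)$. Since $u_\ve\to u$ in $L^p(\phi\,dx)$, the pair $(x_0,r)$ is a maximizer in \eqref{S} for $u=u(t)$, with level $k$ and $\omega>0$. Put $\sigma=r^{-1/p}\omega$, so that $\mathcal S[u]\le\sigma$.

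The right derivative of $r^{-1}\omega^p$ with respect to $r$ is nonpositive. Since $-N\phi-y\cdot\nabla\phi=(-N+A|y|^2\jb y^{-2})\phi$, this means that
$$
A\int\frac{|y|^2}{\jb y^2}\,\phi(y)\,|u(x_0+ry)-k|^p\,dy\le(N+1)\,\omega^p .
$$
By our choice of $A$, the function $u(x_0+ry)/\omega$ and the level $k/\omega$ satisfy \eqref{norm}. In the original variables, \eqref{key} reads
\begin{equation}\label{key2}
\cB\big(\phi_{x_0,r}G_k(u),w\big)+\int F_k(u)\,\nabla\phi_{x_0,r}\cdot(\bv-V)\ge\tfrac14\,r^{-\gamma}\omega^{p+q},
\end{equation}
where $V=r^{1-\gamma}\int J_1(z)\,w(x_0+rz)\,dz$ is the drift produced by the far field. By \eqref{range},
$$
|V|\le C\int_{|z|\ge\xi/2}|z|K(z)\,w(x_0+z)\,dz\le C_\xi .
$$
This is the vector that calls for a moving frame in \cite{CSV}. Here it is multiplied by
$$
-p^{-1}r^{-1/p}\omega^{1-p}\int F_k(u)\,\nabla\phi_{x_0,r}=\nabla_{x_0}\big(r^{-1/p}\omega\big),
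$$
which has length at most $\eta$ because $x_0$ is a maximizer. Lemma \ref{lem.comm} and \eqref{key2} now give
$$
\lim\int\zeta[u_\ve]\,\nabla\cdot(u\bv)_\ve\le-\frac{\sigma}{4p}\,r^{-\gamma}\omega^q+C_\xi\eta\le-\frac{\sigma^{1+\gamma p}}{4p}+C_\xi\eta .
$$
In the last step we used $r^{-\gamma}=(\sigma/\omega)^{\gamma p}$, $\omega\le1$ and $\gamma p\ge q$. The source term is bounded by \eqref{sub}. Since $\sigma-\sigma^{1+\gamma p}/(4p\la)\le C\la^{1/(\gamma p)}$ for all $\sigma\ge0$, we obtain \eqref{Theta}.

\medskip
\noindent{\bf \ref{sec.end}.3. Regularity in space.} By Lemma \ref{lem.comm} and \eqref{energy2}, the functions $\Theta_\ve$ have an integrable majorant. Hence $(\Theta_\ve-\Theta^*)_+\to0$ in $L^1(0,T)$, and \eqref{Seps} gives $\mathcal S[u(t)]\le e_\la(t)(S_0+\eta)+\Theta^*$ for a.e.\ $t$. We take $r=\xi$ in \eqref{S} and let $\eta\to0$. For a.e.\ $t$ and all $x_0$ we get
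\begin{equation}\label{final}
\xi^{-1/p}\omega(u(t);x_0,\xi)\le e_\la(t)\,S_0+C\la^{1/(\gamma p)}+\la^{-1}\xi^{-1/p}\|f\|_\infty .
\end{equation}
By continuity in $\xi$ and $\la$, the exceptional set of times can be taken independent of them. If $f=0$, we let $\la\to0$ and obtain (iii) for a.e.\ $t$.

In general, \eqref{final} and \eqref{relax} give
$$
\omega(u(t);x_0,\xi)\le\frac2{\la t^\alpha}+C(\la\,\xi^\gamma)^{1/(\gamma p)} .
$$
We choose $\la$ so that $\la t^\alpha=(\xi^\gamma t^{-\alpha})^{-1/(1+\gamma p)}$. Then $\omega(u(t);x_0,\xi)\le C(\xi\,t^{-\alpha/\gamma})^\mu$ for all $x_0$ and $\xi$. Campanato's theorem yields \eqref{holder} for a.e.\ $t$.

\medskip
\noindent{\bf \ref{sec.end}.4. Regularity in time.} In this step the constants may depend on the solution, on $\alpha$ and on $t_0$. Fix $x$ and put $d(\tau)=1+\int_{B_1(x)}D_{w(\tau)}^2$. For $\ve\le1$ we have $|H_\ve(x,\tau)|\le C\ve^{-1-N/2}d(\tau)^{1/2}$.

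Given $t,t'\ge t_0$, put $\delta=|t-t'|^{\alpha/2}$. Split $H_\ve=H'+H''$ according to whether $d\le\delta^{-2}$ or not. Then
$$
|H'|\le C\ve^{-1-N/2}\delta^{-1},\qquad|H''|\le C\ve^{-1-N/2}\delta\,d .
$$
Convolution with $g$ maps $L^\infty$ to $C^{0,\alpha}$, and $g*d$ is bounded by \eqref{energy}. Thus \eqref{moll} gives $|u_\ve(x,t)-u_\ve(x,t')|\le C\ve^{-1-N/2}\delta$. By \eqref{holder}, outside a null set of times,
$$
|u(x,t)-u(x,t')|\le C\ve^\mu+C\ve^{-1-N/2}|t-t'|^{\alpha/2}.
$$
The choice $\ve=|t-t'|^{\alpha/(N+4)}$ proves (ii). For the continuous representative, (i) and (iii) then hold at every $t\in(0,T)$. \qed

\begin{rem}{\rm
The proofs of (i) and (iii) for a.e.\ $t$ used only \eqref{energy2}. If $s\ge1/2$, the same is true of (ii). Indeed, the symbol of $w\mapsto\bv_0$ is then bounded, so that $|H_\ve|\le C\ve^{-1-N/2}$. In this range the theorem therefore applies to every nonnegative solution of \eqref{weak} in $L^\infty(0,T;L^1\cap L^\infty)$ with $u^{m-1}\in L^2(0,T;H^{1-s})$.}
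\end{rem}

\section{Existence theory in the whole range}\label{sec.ex}

We finish by showing that the solutions to which Theorem \ref{main} applies exist for general data.

\begin{thm}\label{exist}
Assume \eqref{range}. Let $u_0\in L^1\cap L^\infty$ and $f\in L^\infty(0,T;L^1\cap L^\infty)$ be nonnegative. Then \eqref{eq} has a weak energy solution, with
$$
0\le u\le\|u_0\|_\infty+T^\alpha\|f\|_\infty/\Gamma(1+\alpha).
$$
This solution is H\"older continuous for $t>0$.
\end{thm}

\noindent{\sl Proof.} (i) {\sl The scheme.} We use the Gr\"unwald--Letnikov discretization, see \cite{Lub}. Write
$$
(1-z)^\alpha=1-\sum_{j\ge1}c_jz^j,\qquad(1-z)^{-\alpha}=\sum_{j\ge0}g_jz^j .
$$
Then $c_j\ge0$, $\sum c_j=1$, and $g_j=\Gamma(j+\alpha)/(\Gamma(\alpha)\,j!)\sim g(j)$ as $j\to\infty$. Let $h=T/n$. For a sequence $y^0,\dots,y^n$ put $\mathcal My^i=\sum_{j\ge1}c_j\,y^{(i-j)_+}$. Since $g_j>0$, we have the implication
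\begin{equation}\label{disc}
y^i-\mathcal My^i\le h^\alpha b^i\quad(1\le i\le n)\quad\Longrightarrow\quad y^i\le y^0+h^\alpha\sum_{j=1}^ig_{i-j}\,b^j,
\end{equation}
and the same holds with equalities.

We work with periodic functions with cell $\mathcal C=(-n,n)^N$. Let $u^0$ be the periodic extension of $u_0+\delta$ from $\mathcal C$, where $\delta=n^{-N}$. Let $f^i$ be the periodic extension of the mean of $f$ over $((i-1)h,ih]$. For periodic $w$ we keep $\bv_0$ as in \eqref{v}, and we replace $\bv_1$ by
\begin{equation}\label{v1n}
\int_{\mathcal C}J_1(y-x)\,w(y)\,dy+\int_{\mathcal C^c}\big(J_1(y-x)-J_1(y)\big)w(y)\,dy .
\end{equation}
This field is periodic, because its gradient is periodic with mean zero. The resulting field $\bv[w]$ still has divergence $-(-\Delta)^{1-s}w$. We solve successively
\begin{equation}\label{scheme}
u^i-\mathcal Mu^i=h^\alpha\big(n^{-1}\Delta u^i+\nabla\cdot(u^i\,\bv[w^i])+f^i\big),\qquad w^i=(u^i)^q .
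\end{equation}

(ii) {\sl Solvability.} Put $\psi=\mathcal Mu^i+h^\alpha f^i$, which depends only on earlier steps. By induction $\delta\le\psi\le L:=\|\psi\|_\infty$. Let $\bar z$ denote the truncation of a function $z$ to $[\delta,L]$. To a periodic $z\in H^1$ we associate the periodic solution $u$ of
$$
u-h^\alpha n^{-1}\Delta u=\psi+h^\alpha\nabla\cdot(\bar z\,\bv[\bar z^{\,q}]).
$$
By interpolation, $\|u\|_{H^1}\le C_n(1+\|\bar z^{\,q}\|_{H^{1-s}})\le C_n(1+\|z\|_{H^1}^{1-s})$. So the map preserves a large ball of $H^1$. Again by interpolation, it is continuous on that ball for the $L^2$ topology. Schauder's theorem gives a fixed point $u$.

We test its equation with $(u-L)_+$. The last term contributes $-h^\alpha L\,\cB((u-L)_+,\bar u^q)$, with the periodic bilinear form. This is nonpositive, since both arguments are nondecreasing functions of $u$. Hence $u\le L$. Testing with $\min\{u-\delta,0\}$ gives $u\ge\delta$ in the same way. Thus $u^i=u$ solves \eqref{scheme}, and $\int_{\mathcal C}u^i=\int_{\mathcal C}\psi$. By \eqref{disc},
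$$
u^i\le\|u_0\|_\infty+\delta+h^\alpha\|f\|_\infty\sum_{j<n}g_j\le M,\qquad\int_{\mathcal C}u^i\le C,
$$
with $M$ and $C$ independent of $i$ and $n$. Consequently the first term of \eqref{v1n} is uniformly bounded and has uniformly small tails. The second term tends to zero locally uniformly.

\medskip
(iii) {\sl The energy bound.} Let $\Phi''(a)=qa^{q-2}$ with $\Phi(M)=\Phi'(M)=0$. For $m=2$ this is the logarithmic entropy. On $(0,M]$ we have
$$
\Phi'\le0,\qquad0\le\Phi\le M^q,\qquad a\Phi'(a)-\Phi(a)=a^q-M^q .
$$
Fix $x_0$ and a standard cutoff $\varphi\in C_c^\infty(B_2(x_0))$ equal to $1$ on $B_1(x_0)$. Put $y^i=\int\varphi^2\Phi(u^i)$ and $z=w^i-M^q$. We test \eqref{scheme} with $\varphi^2\Phi'(u^i)$. By the convexity of $\Phi$ and the sign of $f$,
$$
h^{-\alpha}(y^i-\mathcal My^i)\le\frac1n\int\Phi(u^i)\Delta\varphi^2-\cB(\varphi^2z,z)-\int\Phi(u^i)\,\nabla\varphi^2\cdot\bv[w^i].
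$$
Symmetrization gives
$$
\cB(\varphi^2z,z)=\frac12\iint K(x-y)\,\varphi(x)^2\,(z(x)-z(y))^2+\frac12\int z^2\,(-\Delta)^{1-s}\varphi^2,
$$
which is at least $\frac12\int\varphi^2D_{w^i}^2-C$. For $n\ge n(x_0)$ we have $|\bv[w^i]|\le C(1+D_{w^i})$ in $B_2(x_0)$, so the transport term is at most $\frac14\int\varphi^2D_{w^i}^2+C$. Now \eqref{disc} yields
\begin{equation}\label{discen}
h^\alpha\sum_{j=1}^ig_{i-j}\int_{B_1(x_0)}D_{w^j}^2\le C\qquad(n\ge n(x_0)),
\end{equation}
with $C$ independent of $x_0$, $i$ and $n$.

\medskip
(iv) {\sl The limit.} Let $u^{(n)}=u^i$ on $((i-1)h,ih]$. By \eqref{discen} with $i=n$, both $u^{(n)}$ and its $q$-th power are bounded in $L^2(0,T;H^{1-s}_{loc})$, and the fields $\bv$ are bounded in $L^2(0,T;L^2_{loc})$. For $\zeta\in C_c^\infty(\ren)$, \eqref{scheme} and \eqref{disc} give
\begin{equation}\label{discweak}
\int(u^i-u^0)\zeta=h^\alpha\sum_{j=1}^ig_{i-j}\int\big(n^{-1}u^j\Delta\zeta-u^j\,\bv[w^j]\cdot\nabla\zeta+f^j\zeta\big).
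\end{equation}
On step functions, the sum is an integral operator whose kernel is bounded by $C|t-\tau|^{\alpha-1}$. This kernel converges to $g(t-\tau)\mathbf 1_{\{\tau<t\}}$ uniformly away from the diagonal. By Schur's test, the operators converge in norm on $L^2(0,T)$ to convolution with $g$, which is compact. So the functions $\int u^{(n)}\zeta$ are relatively compact in $L^2(0,T)$.

We apply this with $\zeta=\rho_\ve(x-\cdot)$. The spatial bound shows that $u^{(n)}-(u^{(n)})_\ve=O(\ve^{1-s})$ in $L^2(0,T;L^2_{loc})$, uniformly in $n$. Hence a subsequence of $u^{(n)}$ converges to some $u$ in that space and a.e. The fields $\bv_0$ converge weakly, and the fields \eqref{v1n} converge to $\bv_1$ by the bounds at the end of step (ii). Thus \eqref{discweak} becomes \eqref{weak}. Fatou's lemma turns \eqref{discen} into \eqref{energy} and gives the bound on the mass. The upper bound for $u$ follows from $h^\alpha\sum_{j<n}g_j\to T^\alpha/\Gamma(1+\alpha)$. Finally, $u$ is H\"older continuous by Theorem \ref{main}. \qed

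\begin{thebibliography}{99}

\bibitem{ACV1} M. Allen, L. Caffarelli, A. Vasseur, A parabolic problem with a fractional time derivative, {\sl Arch. Ration. Mech. Anal.} 221 (2016), 603--630.

\bibitem{ACV2} M. Allen, L. Caffarelli, A. Vasseur, Porous medium flow with both a fractional potential pressure and fractional time derivative, {\sl Chin. Ann. Math. Ser. B} 38 (2017), 45--82.

\bibitem{BIK} P. Biler, C. Imbert, G. Karch, The nonlocal porous medium equation: Barenblatt profiles and other weak solutions, {\sl Arch. Ration. Mech. Anal.} 215 (2015), 497--529.

\bibitem{CSV} L. Caffarelli, F. Soria, J. L. V\'azquez, Regularity of solutions of the fractional porous medium flow, {\sl J. Eur. Math. Soc.} 15 (2013), 1701--1746.

\bibitem{CVas} L. Caffarelli, A. Vasseur, Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation, {\sl Ann. of Math.} 171 (2010), 1903--1930.

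\bibitem{CV1} L. Caffarelli, J. L. V\'azquez, Nonlinear porous medium flow with fractional potential pressure, {\sl Arch. Ration. Mech. Anal.} 202 (2011), 537--565.

\bibitem{CV2} L. Caffarelli, J. L. V\'azquez, Regularity of solutions of the fractional porous medium flow with exponent $1/2$, {\sl St. Petersburg Math. J.} 27 (2016), 437--460.

\bibitem{Cam} S. Campanato, Propriet\`a di h\"olderianit\`a di alcune classi di funzioni, {\sl Ann. Scuola Norm. Sup. Pisa} 17 (1963), 175--188.

\bibitem{Cap} M. Caputo, Diffusion of fluids in porous media with memory, {\sl Geothermics} 28 (1999), 113--130.

\bibitem{CGPS} J. A. Carrillo, R. Guimar\~aes, D. Padilla-Garza, R. Shu, A variational approach to an anisotropic nonlocal porous medium equation with drift, arXiv:2611.24677.

\bibitem{CET} P. Constantin, W. E, E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, {\sl Comm. Math. Phys.} 165 (1994), 207--209.

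\bibitem{CTV} P. Constantin, A. Tarfulea, V. Vicol, Long time dynamics of forced critical SQG, {\sl Comm. Math. Phys.} 335 (2015), 93--141.

\bibitem{CC} A. C\'ordoba, D. C\'ordoba, A maximum principle applied to quasi-geostrophic equations, {\sl Comm. Math. Phys.} 249 (2004), 511--528.

\bibitem{DD} N. A. Dao, J. I. D\'{\i}az, Energy and large time estimates for nonlinear porous medium flow with nonlocal pressure in $\ren$, {\sl Arch. Ration. Mech. Anal.} 238 (2020), 299--345.

\bibitem{DNA} J.-D. Djida, J. J. Nieto, I. Area, Nonlocal time-porous medium equation: weak solutions and finite speed of propagation, {\sl Discrete Contin. Dyn. Syst. Ser. B} 24 (2019), 4031--4053.

\bibitem{GPV} D. G\'omez-Castro, \L. P\l ociniczak, J. L. V\'azquez, Self-similar solutions to the time-fractional porous-medium equation, arXiv:2604.09281.

\bibitem{ITV} C. Imbert, R. Tarhini, F. Vigneron, Regularity of solutions of a fractional porous medium equation, {\sl Interfaces Free Bound.} 22 (2020), 401--442.

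\bibitem{KN} A. Kiselev, F. Nazarov, Variation on a theme of Caffarelli and Vasseur, {\sl J. Math. Sci.} 166 (2010), 31--39.

\bibitem{KNV} A. Kiselev, F. Nazarov, A. Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation, {\sl Invent. Math.} 167 (2007), 445--453.

\bibitem{Lub} C. Lubich, Discretized fractional calculus, {\sl SIAM J. Math. Anal.} 17 (1986), 704--719.

\bibitem{Pol} H. Pollard, The completely monotonic character of the Mittag-Leffler function $E_a(-x)$, {\sl Bull. Amer. Math. Soc.} 54 (1948), 1115--1116.

\bibitem{Z} R. Zacher, A De Giorgi--Nash type theorem for time fractional diffusion equations, {\sl Math. Ann.} 356 (2013), 99--146.

\end{thebibliography}

\medskip
\noindent 2020 {\bf Mathematics Subject Classification.} 35B65, 35R11, 35K65, 76S05.

\noindent{\bf Keywords.} Porous medium equation, fractional pressure, Caputo derivative, H\"older regularity.

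\end{document}
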